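\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\swapnumbers
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem*{main}{Theorem}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{notation}[Theorem]{Notation}
\newtheorem{equi}[Theorem]{Formal equidimensionality}
\newtheorem{hilb}[Theorem]{Hilbert functions}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{Theorem}

\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fb}{{\mathfrak b}}

\begin{document}

\title[First coefficient ideals]
{On the numerical characterization of first coefficient ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

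\begin{abstract}
Let $I\subseteq J$ be ideals of positive height in a formally
equidimensional local ring. A theorem of Ciuperc\u{a} asserts that $J$
lies in the first coefficient ideal of $I$ if and only if the generalized
Hilbert coefficients $j_0$ and $j_1$ of the two ideals agree at every
prime. We give a short proof of the ``if'' part, also for modules. We
show that the ``only if'' part is false, already for monomial ideals in
two variables, and that it becomes true when one equality is weakened to
an inequality. No condition on $j_0$ and $j_1$ alone characterizes first
coefficient ideals. We prove a characterization by a different length
function.
\end{abstract}

\maketitle

\section*{Introduction}

By a theorem of Rees \cite{Re}, the multiplicity detects integral
dependence of $\fm$-primary ideals in a formally equidimensional local
ring $(A,\fm)$. For other ideals the same is true of the
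$j$-multiplicity of Achilles and Manaresi \cite{AM1}, provided that it is
computed in every localization.

\begin{main}[Flenner--Manaresi {\cite[Theorem 3.3]{FM}}]
Let $M$ be a finitely generated formally equidimensional module over a
local ring $(A,\fm)$, and let $I\subseteq J\subseteq\fm$ be ideals. Then
$I$ is a reduction of $(J,M)$, that is, $IJ^nM=J^{n+1}M$ for some $n$, if
and only if $j(I_\fp,M_\fp)=j(J_\fp,M_\fp)$ for all $\fp\in\Spec(A)$.
\end{main}

Shah \cite{Sh} went one coefficient further in the $\fm$-primary case: he
showed that there is a largest ideal $I_{\{1\}}\supseteq I$ with the same
$e_0$ and $e_1$ as $I$. Ciuperc\u{a} \cite{C1,C2} extended the definition
of this \emph{first coefficient ideal} to arbitrary ideals and showed
that, under mild hypotheses, the ideals $(I^n)_{\{1\}}$ are the components
of the $S_2$-ification of $A[It,t^{-1}]$. He also introduced generalized
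Hilbert coefficients $j_0=j$ and $j_1=(j_1^1,j_1^2)$. The main theorem of
\cite{C2}, Theorem 4.5, asserts that conditions (1) and (2) below are
equivalent.

This equivalence cannot be proved as stated, because (1) does not imply
(2). In $\Bbbk[[x,y]]$, the ideals
\[
I=(x^5,\,x^4y^4,\,x^2y^{12})\quad\text{and}\quad J=I+(x^3y^8)
\]
satisfy $J\subseteq I_{\{1\}}$, whereas $j_1(I)=(2,-37)$ and
$j_1(J)=(2,-40)$. We prove the other implication in its full generality,
establish the part of the converse that survives, and give a numerical
condition that is equivalent to (1).

The argument in \cite{C2} treats dimension two separately and then
proceeds by induction, using superficial elements of bigraded modules.
Ours needs no induction on the dimension and no hyperplane sections. It
comes down to computing one length in two ways. Besides standard facts,
we quote the theorem of Flenner and Manaresi, which concerns $j_0$ only
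and is also an input in \cite{C2}, and an unmixedness theorem of Ratliff.
No result of \cite{C2} is used.

Our main tool is the module $\bigoplus_nJ^nM/I^nM$. Its use in the study
of coefficient ideals goes back to Shah, and was developed by Herzog,
Puthenpurakal and Verma \cite[Section 4]{HPV} when $J/I$ has finite length
and by Ciuperc\u{a} \cite{C3} for equimultiple ideals. Localizing at a
minimal prime where the conclusion fails is a familiar device from
reduction criteria such as that of \cite{FM}.

Section 1 fixes the notation. Section 2 contains the length computation,
and Section 3 translates (1) into a statement about supports. In Section 4
we prove the following theorem and work out the example.

\begin{main}
Let $(A,\fm)$ be a local ring, let $M$ be a finitely generated formally
equidimensional $A$-module of dimension $d$, and let $I\subseteq J$ be
proper ideals with $\dim M/IM<d$. Consider the conditions:
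\begin{itemize}
\item[(1)] $J\subseteq I_{\{1\}}^M$.
\item[(2)] $j_0(I_\fp,M_\fp)=j_0(J_\fp,M_\fp)$ and
$j_1(I_\fp,M_\fp)=j_1(J_\fp,M_\fp)$ for all $\fp\in\Spec(A)$.
\item[(3)] For every integer $c\ge1$,
\[
\lambda\big(M/(I^n+\fm^{cn})M\big)-\lambda\big(M/(J^n+\fm^{cn})M\big)
=O(n^{d-2}).
\]
\end{itemize}
Then $(2)\Rightarrow(1)\Leftrightarrow(3)$. If $(1)$ holds, then $j_0$ and
$j_1^1$ agree at every prime $\fp$, and
$j_1^2(I_\fp,M_\fp)\ge j_1^2(J_\fp,M_\fp)$. This inequality can be strict.
\end{main}

Condition (3) involves no localization. When $I$ is $\fm$-primary and
$\fm^c\subseteq I$, it is Shah's condition on $e_0$ and $e_1$.

\section{Preliminaries}

Local rings are Noetherian, $\lambda$ denotes length, and the zero module
has dimension $-\infty$. The symbol $O$ refers to $n\to\infty$ with all
other parameters fixed. In particular, an integer-valued function is
$O(n^{-1})$ exactly when it vanishes for large $n$.

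\begin{notation}\label{not}
Let $A$, $M$, $d$, $I$, $J$ be as in the theorem just stated. Replacing
$A$ by $A/\Ann M$ affects none of the conditions, so we assume that $M$ is
faithful. Then $A$ is formally equidimensional of dimension $d\ge1$, and
$I$ has positive height. Put $u=t^{-1}$ and $R=A[It,u]$. With
$I^n=J^n=A$ for $n\le0$, consider the graded $R$-modules
\[
X=\bigoplus_{n\in\mathbb Z}I^nMt^n\ \subseteq\
Y=\bigoplus_{n\in\mathbb Z}J^nMt^n,\qquad C=Y/X,\qquad G=X/uX.
\]
Thus $G$ and $Y/uY$ are the associated graded modules $G_I(M)$ and
$G_J(M)$. The module $X$ is finitely generated and faithful, so
$\Supp G=V(uR)$. If $I$ is a reduction of $(J,M)$, then $Y$ and $C$ are
finitely generated too. In that case a power of $u$ kills $C$, because
$C_n=0$ for $n\le0$, and so $\Supp C\subseteq V(uR)$.
\end{notation}

\begin{equi}\label{equi}
Let $\Lambda$ be the set of minimal primes of $uR$. Since $A$ is formally
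equidimensional, so are all localizations of $A$ and of $R$ at primes, and
$\dim R/P=d$ for every $P\in\Lambda$; see \cite[\S18]{HIO}. Hence a
finitely generated $R$-module supported in $V(uR)$ has dimension at most
$d$, with equality if and only if its support meets $\Lambda$. No member
of $\Lambda$ contains $It$, since $R/(u,It)=A/I$ has dimension less than
$d$.

Ratliff \cite{Ra} proved that in a locally formally equidimensional
Noetherian ring, the integral closure of an ideal of height $h$ generated
by $h$ elements has no embedded primes. In particular, the associated
primes of $\overline{uR}$ are the members of $\Lambda$.
\end{equi}

\begin{hilb}\label{hilb}
Let $E$ be a finitely generated graded $R$-module that vanishes in
negative degrees. A power of $u$ kills $E$, so $E$ is finitely generated
over $A[It]$ and has the same dimension over both rings. The function
\[
h_E(i,n)=\sum_{v=0}^n\lambda(E_v/\fm^{i+1}E_v)
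\]
is the double sum transform of the Hilbert function of the bigraded module
$G_\fm(E)$. For $i,n\gg0$ it is therefore a polynomial of total degree
$\dim E$ whose terms of highest degree have nonnegative coefficients; see
\cite{W,AM2}. If a power of $\fm$ kills $E$, then
$\sum_{v\le n}\lambda(E_v)$ is eventually a polynomial in $n$ of degree
$\dim E$.
\end{hilb}

\section{Generalized Hilbert coefficients}

We recall the two coefficients from \cite[Definition 2.1]{C2}, and then
compare their values for $I$ and $J$.

\begin{Definition}
For $i,n\gg0$ write
\[
h_{G_I(M)}(i,n)=\sum_{k+l\le d}a_{k,l}\binom{i+k}{k}\binom{n+l}{l}.
\]
Then $j_0(I,M)=a_{0,d}$ and
$j_1(I,M)=(j_1^1(I,M),j_1^2(I,M))=(a_{1,d-1},a_{0,d-1})$. For the unit
ideal these are taken to be zero.
\end{Definition}

By \cite[Proposition 2.4]{AM2}, $j_0$ is the $j$-multiplicity. We omit $M$
from the notation when it is understood. For each fixed large $i$,
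\begin{equation}\label{expand}
h_{G_I(M)}(i,n)=j_0(I)\tbinom{n+d}{d}
+\big((i+1)j_1^1(I)+j_1^2(I)\big)\tbinom{n+d-1}{d-1}+O(n^{d-2}).
\end{equation}

\begin{Proposition}\label{key}
Let $\Gamma=H^0_\fm(C)$. Assume that $I$ is a reduction of $(J,M)$ and
that $\dim C/\Gamma<d$. Choose $k$ with $\fm^k\Gamma=0$, and define
$\varepsilon\ge0$ by
\[
\lambda(\Gamma_{n+1})=\varepsilon\tbinom{n+d-1}{d-1}+O(n^{d-2}),
\]
so that $\varepsilon>0$ exactly when $\dim\Gamma=d$. Then
$j_0(I)=j_0(J)$, $j_1^1(I)=j_1^1(J)$, and
\[
\varepsilon\ \le\ j_1^2(I)-j_1^2(J)\ \le\ \varepsilon+k\,j_1^1(J).
\]
\end{Proposition}

\begin{proof}
Let $Z\subseteq Y$ be the preimage of $\Gamma$, and put
$\fb=(u,\fm^{i+1})R$. For $E=X,Z,Y$ write
\[
H_E(i,n)=h_{E/uE}(i,n)=\sum_{v=0}^n\lambda\big((E/\fb E)_v\big).
\]
The functions $H_X$ and $H_Y$ define the coefficients of $I$ and $J$. We
compare each of them with $H_Z$.

The module $Y/Z=C/\Gamma$ has no $\fm$-torsion, so some element of $\fm$
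is a nonzerodivisor on it. Hence $\Supp(Y/Z)\cap V(\fb)$ has dimension at
most $d-2$. The kernel and cokernel of $Z/\fb Z\to Y/\fb Y$ are supported
in this set, so for every fixed $i$,
\begin{equation}\label{ZY}
H_Z(i,n)=H_Y(i,n)+O(n^{d-2}).
\end{equation}

By the Artin--Rees lemma, $\fm^{i+1}G\cap H^0_\fm(G)=0$ for all large $i$.
Fix such an $i$. The module $(uZ\cap\fb X)/uX$ lies in
$\fb X/uX=\fm^{i+1}G$ and is killed by $\fm^k$, so it is zero. Thus
$(uZ+\fb X)/\fb X\cong uZ/uX$, whose component of degree $v$ is
$\Gamma_{v+1}$. Put $D=\fb Z/(uZ+\fb X)$, and compute the length of
$(Z/\fb X)_v$ along the two chains
\[
Z\supseteq X\supseteq\fb X\qquad\text{and}\qquad
Z\supseteq\fb Z\supseteq uZ+\fb X\supseteq\fb X.
\]
This gives
\[
\lambda(\Gamma_v)+\lambda\big((X/\fb X)_v\big)
=\lambda\big((Z/\fb Z)_v\big)+\lambda(D_v)+\lambda(\Gamma_{v+1}).
\]
Summing over $v$ and using $\Gamma_0=0$, we obtain
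\begin{equation}\label{XZ}
H_X(i,n)-H_Z(i,n)=\lambda(\Gamma_{n+1})+\sum_{v=0}^n\lambda(D_v).
\end{equation}

Since $\fm^kZ\subseteq X$, we have
$uZ+\fb X\supseteq(u,\fm^{i+k+1})Z$. Therefore
\[
0\le\sum_{v=0}^n\lambda(D_v)\le H_Z(i+k,n)-H_Z(i,n)
=k\,j_1^1(J)\tbinom{n+d-1}{d-1}+O(n^{d-2}),
\]
where the equality follows from \eqref{ZY} and \eqref{expand}. Insert
these bounds and \eqref{ZY} into \eqref{XZ}, and let $n\to\infty$. By
\eqref{expand} we get $j_0(I)=j_0(J)$ and
\[
\varepsilon\le(i+1)\big(j_1^1(I)-j_1^1(J)\big)+j_1^2(I)-j_1^2(J)
\le\varepsilon+k\,j_1^1(J).
\]
As this holds for all large $i$, the remaining assertions follow.
\end{proof}

\section{First coefficient ideals}

The following definition is \cite[Definition 3.1]{C2}.

\begin{Definition}
The \emph{first coefficient ideal} $I_{\{1\}}^M$ is the union of the
ideals $(I^{n+1}M:_AaM)$, taken over all $n\ge1$ and all
$a\in I^n\setminus I^{n+1}$ whose initial form is part of a system of
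parameters of $G$. For $M=A$ it is denoted $I_{\{1\}}$.
\end{Definition}

By \ref{equi}, the requirement on $a$ is that $at^n$ lie in no member of
$\Lambda$. The equivalence of (a) and (b) below, and the assertion about
reductions, are due to Ciuperc\u{a} \cite[Propositions 3.6 and 3.8]{C2}.
We include proofs.

\begin{Proposition}\label{supp}
The following are equivalent:
\begin{itemize}
\item[(a)] $J\subseteq I_{\{1\}}^M$;
\item[(b)] $\dim JG<d$;
\item[(c)] $C_P=0$ for every $P\in\Lambda$.
\end{itemize}
If they hold, then $I$ is a reduction of $J$, and $\dim C<d$.
\end{Proposition}

\begin{proof}
Condition (b) says that $(JG)_P=0$ for all $P\in\Lambda$. For $a\in I^n$,
an element $y$ lies in $(I^{n+1}M:_AaM)$ exactly when $at^n$ kills $yG$.
So (a) implies (b). Conversely, if (b) holds, then no member of $\Lambda$
contains $It\cdot\Ann_R(JG)$. Homogeneous prime avoidance in $R/uR$ gives
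an element $at^n$, with $n\ge1$, that kills $JG$ and lies in no member of
$\Lambda$. This proves (a).

Next, $(JG)_P=0$ means $JX_P\subseteq uX_P$, that is,
$(Jt)X_P\subseteq X_P$. Since $Y=\sum_{s\ge0}(Jt)^sX$, this is the same as
$Y_P=X_P$. So (b) and (c) are equivalent.

Finally, as $X$ is faithful, $JX_P\subseteq uX_P$ implies
$JR_P\subseteq\overline{uR_P}$ by the determinant trick. If this holds for
all $P\in\Lambda$, then Ratliff's theorem gives
$J\subseteq\overline{uR}\cap A=\overline I$. Hence $C$ is finitely
generated, and $\dim C<d$ by (c).
\end{proof}

\begin{Remark}\label{local}
Suppose that $I$ is a reduction of $(J,M)$, so that $\sqrt I=\sqrt J$. If
$\fp\not\supseteq I$, both ideals become the unit ideal in $A_\fp$. If
$\fp\supseteq I$, then $A_\fp$, $M_\fp$, $I_\fp$, $J_\fp$ again satisfy
the hypotheses of \ref{not}. The modules defined there are replaced by
their localizations, and $\Lambda$ by
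$\{P\in\Lambda\mid P\cap A\subseteq\fp\}$. In particular, (c) passes to
$A_\fp$.
\end{Remark}

\section{The main result}

We keep the hypotheses of \ref{not}. The first theorem contains the
implication $(2)\Rightarrow(1)$ and its partial converse.

\begin{Theorem}\label{thmA}
\leavevmode
\begin{itemize}
\item[(i)] If $j_0(I_\fp)=j_0(J_\fp)$ and
$j_1^2(I_\fp)\le j_1^2(J_\fp)$ for all $\fp\in\Spec(A)$, then
$J\subseteq I_{\{1\}}^M$.
\item[(ii)] If $J\subseteq I_{\{1\}}^M$, then for all $\fp\in\Spec(A)$,
\[
j_0(I_\fp)=j_0(J_\fp),\qquad j_1^1(I_\fp)=j_1^1(J_\fp),\qquad
j_1^2(I_\fp)\ge j_1^2(J_\fp).
\]
The last relation is an equality whenever $j_1^1(I_\fp)=0$.
\end{itemize}
\end{Theorem}

\begin{proof}
(i) By the theorem of Flenner and Manaresi, $I$ is a reduction of $(J,M)$.
Suppose that $J\not\subseteq I_{\{1\}}^M$. Then $\Lambda\cap\Supp C$ is
nonempty by Proposition \ref{supp}. Choose $\fp$ minimal among the
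contractions to $A$ of its members. After localizing at $\fp$, we may
assume that $\Lambda\cap\Supp C$ is nonempty and that each of its members
$P$ contains $\fm$. For such a $P$ the $R_P$-module $C_P$ has finite
length, so a power of $\fm$ kills it and $C_P=\Gamma_P$. Hence
$\dim C/\Gamma<d$ and $\dim\Gamma=d$. Proposition \ref{key} now gives
$j_1^2(I)-j_1^2(J)\ge\varepsilon>0$, contrary to the hypothesis.

(ii) By Proposition \ref{supp} and Remark \ref{local}, we may assume that
$\fp=\fm$. Since $I$ is a reduction of $J$ and $\dim C<d$, Proposition
\ref{key} applies with $\varepsilon=0$.
\end{proof}

For $\fm$-primary ideals $j_0=e_0$ and $j_1=(0,-e_1)$, so in that case
Theorem \ref{thmA} recovers Shah's characterization of $I_{\{1\}}$. The
next theorem extends his characterization to all ideals. Its proof is
independent of Section 2 and of \cite{FM}. It uses a linear Artin--Rees
bound of the kind found by Swanson \cite{Sw}, which we derive in the form
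needed.

\begin{Theorem}\label{thmB}
For $c\ge1$ put
\[
\delta_c(n)=\lambda\big(M/(I^n+\fm^{cn})M\big)
-\lambda\big(M/(J^n+\fm^{cn})M\big).
\]
Then $J\subseteq I_{\{1\}}^M$ if and only if $\delta_c(n)=O(n^{d-2})$ for
every $c\ge1$.
\end{Theorem}

\begin{proof}
The number $\delta_c(n)$ is the length of
\[
W_n=(J^n+\fm^{cn})M/(I^n+\fm^{cn})M,
\]
which is a quotient of $C_n/\fm^{cn}C_n$. If $J\subseteq I_{\{1\}}^M$,
then $C$ is finitely generated and $\dim C<d$. So by \ref{hilb},
\[
0\le\delta_c(n)\le h_C(cn-1,n)-h_C(cn-1,n-1)=O(n^{d-2}).
\]

Now suppose that $J\not\subseteq I_{\{1\}}^M$, so that $N=JG$ has
dimension $d$. By the Artin--Rees lemma over $R$, there is a $k$ such
that, for all $l\ge0$,
\[
\fm^{l+k}X\cap uX\subseteq\fm^luX\qquad\text{and}\qquad
\fm^{l+k}G\cap N\subseteq\fm^lN.
\]
In degree $n$ the first inclusion reads
$\fm^{l+k}I^nM\cap I^{n+1}M\subseteq\fm^lI^{n+1}M$. By induction on $n$,
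it follows that
\[
\fm^{l+kn}M\cap I^nM\subseteq\fm^lI^nM\qquad\text{for all }l,n\ge0.
\]
Take $c=k+1$, so that $c(n+1)=(n+1+k)+kn$. If $z\in JI^nM$ maps to zero in
$W_{n+1}$, then
\[
z\in I^{n+1}M+\big(\fm^{c(n+1)}M\cap I^nM\big)
\subseteq I^{n+1}M+\fm^{n+1+k}I^nM.
\]
Thus the kernel of the natural map $N_n=JI^nM/I^{n+1}M\to W_{n+1}$ lies in
$\fm^{n+1+k}G_n\cap N_n\subseteq\fm^{n+1}N_n$. Consequently
\[
\delta_c(n+1)\ge\lambda(N_n/\fm^{n+1}N_n)=h_N(n,n)-h_N(n,n-1).
\]
By \ref{hilb}, the leading form of the polynomial $h_N(i,n)$ has degree
$d$ and nonnegative coefficients. It has no term in $i^d$, because
$\dim_AN_v\le\dim A/I<d$ for every $v$. So the right side is eventually a
polynomial in $n$ of degree exactly $d-1$ with positive leading
coefficient, and $\delta_c(n)$ is not $O(n^{d-2})$.
\end{proof}

It remains to show that the inequality in Theorem \ref{thmA}(ii) can be
strict.

\begin{Example}\label{ex}
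Let $\Bbbk$ be a field, let $M=A=\Bbbk[[x,y]]$, and put
\[
Q_0=(x,y^4)^3,\qquad Q_1=(x^3,x^2y^4,y^{12}),\qquad
Q_2=(x^3,x^2y^5,xy^9,y^{12}).
\]
Let $J=x^2Q_0$, $I=x^2Q_1$ and $I'=x^2Q_2$. Both $I$ and $I'$ are
reductions of $J$, since $(x^3,y^{12})Q_0=Q_0^2$.

For $n\ge1$, the ideal $Q_0^n$ is generated by the monomials
$w_e=x^ey^{12n-4e}$ with $0\le e\le3n$. Every such $e$ except $e=1$ is a
sum of $n$ numbers from $\{0,2,3\}$, so $Q_1^n$ is generated by the $w_e$
with $e\ne1$. The ideal $Q_2^n$ is generated by the $w_e$ with $3\mid e$
and the $yw_e$ with $3\nmid e$. Counting monomials gives
\[
\lambda(A/Q_0^n)=18n^2+6n,\qquad\lambda(Q_0^n/Q_1^n)=4,\qquad
\lambda(Q_0^n/Q_2^n)=2n.
\]
Hence $\bigoplus_nJ^n/I^n$ has dimension $1$ and $\bigoplus_nJ^n/(I')^n$
has dimension $2$. By Proposition \ref{supp},
\[
J\subseteq I_{\{1\}}\qquad\text{and}\qquad J\not\subseteq I'_{\{1\}}.
\]

We now compute the coefficients of $K=x^2Q$, where $Q$ is one of the
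$Q_s$. Fix a large $n$, and let $r=i+1$ be so large that
$\fm^{r-2}\subseteq Q^{n+1}$. Then
$(\fm^rQ^n+x^2Q^{n+1}):x^2=Q^{n+1}$, and therefore
\begin{align*}
\lambda\big(K^n/(\fm^rK^n+K^{n+1})\big)
&=\lambda\big(Q^n/(\fm^rQ^n+x^2Q^{n+1})\big)\\
&=\lambda(Q^n/Q^{n+1})+\lambda\big(A/(\fm^rQ^n+x^2A)\big).
\end{align*}
The two terms are read off from the generators above:
\[
\begin{array}{c|c|c|c}
K&\lambda(Q^n/Q^{n+1})&\fm^rQ^n+x^2A&\text{total length}\\ \hline
J&36n+24&(x^2,\ xy^{12n+r-4},\ y^{12n+r})&60n+2r+20\\
I&36n+24&(x^2,\ xy^{12n+r-1},\ y^{12n+r})&60n+2r+23\\
I'&36n+26&(x^2,\ xy^{12n+r-3},\ y^{12n+r})&60n+2r+23
\end{array}
\]
By definition, the total equals $j_0(K)(n+1)+j_1^1(K)\,r+j_1^2(K)$ for
$n,r\gg0$. So all three ideals have $j_0=60$, while
\[
j_1(J)=(2,-40),\qquad j_1(I)=j_1(I')=(2,-37).
\]
Thus the pair $I\subseteq J$ satisfies (1) but not (2).

Moreover, all three ideals localize to $x^2A_\fp$ at every prime
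$\fp\ne\fm$. The pairs $I\subseteq J$ and $I'\subseteq J$ therefore have
the same coefficients $j_0$ and $j_1$ at every prime, and only the first
pair satisfies (1). So no condition on these numbers alone is equivalent
to (1).
\end{Example}

\begin{Remark}
The example contradicts Propositions 4.2(3) and 4.4 of \cite{C2}. The
proof of the former assumes that the $\fm$-adic initial forms which
distinguish $\fm^rJ^n+J^{n+1}$ from $\fm^rI^n+I^{n+1}$ have bounded
degree, on the grounds that the quotient has bounded length. In the
example the quotient has length $7$, but it contains the nonzero class of
$x^{2n+1}y^{12n+r-4}$, whose degree grows with $r$. The module $D$ in
\eqref{XZ} accounts for such elements. A bound of the same kind is assumed
in the two-dimensional case of $(2)\Rightarrow(1)$ in \cite{C2}. The proof
of Theorem \ref{thmA}(i) does not need it, since there $D$ contributes
with the favorable sign.
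\end{Remark}

\end{document}
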